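# A Short Proof of the Consistency of Variance Estimation in Adaptive Sequential Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** The genealogy of one run of a Sequential Monte Carlo (SMC) algorithm can be used to estimate its asymptotic variance. Du and Guyader proved that the estimator of Lee and Whiteley remains consistent, at rate $N^{-1/2}$, when the potentials and kernels are tuned from the $N$ particles themselves. Their proof uses coalescent tree-based measures, a many-body duality formula and a central limit theorem. We give a proof that needs none of these. When particles are grouped by initial ancestor, the sum of the squared family totals satisfies a one-step recursion in conditional mean. Its conditional variance is controlled by the third moments of the family sizes, which are conditionally binomial. An induction then gives the theorem, with the same rate and under weaker assumptions.

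*Index Terms* — Sequential Monte Carlo, Adaptive algorithms, Variance estimation, Genealogy, Feynman–Kac models.

*Mathematics Subject Classification*: 65C05, 65C35, 60J80.

## 1 Introduction

SMC algorithms approximate a sequence of probability measures $\eta_n$ by the empirical measures $\eta_n^N$ of $N$ particles that are repeatedly selected and moved [5]. The error $\eta_n^N(f)-\eta_n(f)$ is asymptotically Gaussian, so a confidence interval is available once the limiting variance has been estimated, preferably without running the algorithm again.

Chan and Lai [4] achieved this by grouping the particles according to their ancestor at time $0$. Lee and Whiteley [9] introduced a closely related estimator $V_n^N$ and obtained $\mathbb L^2$ rates through the coalescent expansion of [2]. Fixed-lag and backward-sampling variants appear in [10] and [8]. Recently, Cérou, Héas and Rousset [3] used martingales to obtain $\mathbb L^2$ rates for a wider class of estimators indexed by coalescence patterns. In these works the potentials and kernels are fixed in advance.

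In the adaptive algorithms of Beskos *et al.* [1], the potentials and kernels depend on summary statistics of the current sample. The main result of Du and Guyader [6, Theorem 3.3] is that $V_n^N$ still estimates the asymptotic variance in this setting, with error $O_{\mathbf p}(N^{-1/2})$. They construct an auxiliary estimator for each of the $2^{n+1}$ coalescence patterns, prove that each converges, and compare a combination of them with $V_n^N$.

This note proves the same theorem directly. The estimator $V_n^N$ is defined through the pairs of particles with different initial ancestors. We work with the complementary pairs, whose contribution $W_n^N$ is a sum of squares. There is then no need to record when two lineages meet. Moreover, $W_n^N(f)$ is locally Lipschitz in $f$ along every realization, and this one inequality handles both the adaptation and the empirical centering of $f$. The probabilistic tools are Chebyshev's inequality and the third moment of a binomial law.

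Several ideas come from earlier work. Up to normalization, $W_n^N$ is the statistic of Chan and Lai, who also argue by induction and bound conditional variances. They use a martingale decomposition within each family and an $o_{\mathbf p}(N)$ bound on the largest family, which gives consistency without a rate. The algebraic link between $V_n^N$ and family totals is in [9, Corollary 1 and Remark 3]. Splitting each step into sampling, adaptation and inherited errors follows [6], and counting overlapping indices is Hoeffding's method for $U$-statistics [7]. Our contribution is to combine an exact recursion for $W_n^N$ with a third-moment bound, which gives the rate and accommodates adaptation. The proof invokes no result from these papers.

### Notation

We write $[N]=\{1,\dots,N\}$, and $\mathcal B_b(E)$ for the bounded measurable real functions on $E$, with supremum norm $\|\cdot\|$. For a measure $\mu$ and a kernel $Q$, we set $\mu(f)=\int f\,d\mu$ and $Qf(x)=\int Q(x,dy)f(y)$.

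Limits are taken as $N\to\infty$ with $n$ fixed, and
$$U_N\simeq U_N'\qquad\text{means}\qquad U_N-U_N'=O_{\mathbf p}(N^{-1/2}).$$
This holds in particular when $\mathbf E[(U_N-U_N')^2]=O(1/N)$. Relations $U_N\simeq u$ with constant right-hand sides can be added and multiplied, and divided when the limiting denominator is nonzero.

## 2 Adaptive Sequential Monte Carlo

### 2.1 Framework

Let $(E_n)_{n\ge0}$ be Polish spaces and $\eta_0$ a probability measure on $E_0$. For $n\geq1$ and $z\in\mathbf R^d$, we are given a potential $G_{n-1,z}$ on $E_{n-1}$ and a Markov kernel $M_{n,z}$ from $E_{n-1}$ to $E_n$, both jointly measurable in the state and in $z$. Put
$$Q_{n,z}(x,dy)=G_{n-1,z}(x)M_{n,z}(x,dy).$$
Reference parameters $(z_n^*)_{n\ge 0}$ define the limiting model:
$$Q_n=Q_{n,z_{n-1}^*},\qquad Q_{p,n}=Q_{p+1}\cdots Q_n,\qquad \gamma_n=\eta_0Q_{0,n},\qquad \eta_n=\gamma_n/\gamma_n(1),$$
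where $Q_{n,n}$ is the identity. The parameters are unknown, but they satisfy $z_n^*=\eta_n(\zeta_n)$ for known summary statistics $\zeta_n:E_n\to\mathbf R^d$.

### 2.2 The algorithm

Let $N\ge2$, and draw $X_0^1,\dots,X_0^N$ independently from $\eta_0$. Given the particles at level $n-1$, set
$$\eta_{n-1}^N=\frac1N\sum_{i=1}^N\delta_{X_{n-1}^i},\qquad Z_{n-1}^N=\eta_{n-1}^N(\zeta_{n-1}).$$
Write $G_{n-1,N}$, $M_{n,N}$ and $Q_{n,N}$ for the potential and kernels at $z=Z_{n-1}^N$. Independently for each $i\in[N]$:

- *Selection.* Choose a parent $A_{n-1}^i\in[N]$, equal to $j$ with probability proportional to $G_{n-1,N}(X_{n-1}^j)$.
- *Mutation.* Draw $X_n^i$ from $M_{n,N}(X_{n-1}^{A_{n-1}^i},\cdot)$.

The unnormalized measure $\gamma_n$ is estimated by
$$\gamma_n^N(f)=\eta_n^N(f)\prod_{p=0}^{n-1}\eta_p^N(G_{p,N}).$$
The index $I_n^i$ of the initial ancestor of $X_n^i$ is given by $I_0^i=i$ and $I_n^i=I_{n-1}^{A_{n-1}^i}$. We denote by $\mathscr G_n$ the $\sigma$-field generated by the particles up to level $n$ and the indices of their parents. Note that $\gamma_n^N(1)$ is $\mathscr G_{n-1}$-measurable.

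### 2.3 Assumptions

**Assumption 1 ($\mathcal A1$).** For each $n$, the function $(x,z)\mapsto G_{n,z}(x)$ is strictly positive and bounded.

**Assumption 2 ($\mathcal A2$).** Each $\zeta_n$ is bounded and measurable. For each $n\ge1$ and $f\in\mathcal B_b(E_n)$, there is a finite constant $L=L(n,f)$ such that
$$\|Q_{n,z}f-Q_nf\|\le L\,|z-z_{n-1}^*|\qquad\text{for all }z\in\mathbf R^d.$$

The first assumption is that of [6], and the second is weaker than its counterpart there. In [6], the statistics $\zeta_n$ are also bounded, and one requires
$$Q_{n,z}f(x)-Q_nf(x)=\langle h_{n-1}(x,z),\,z-z_{n-1}^*\rangle,$$
where $h_{n-1}$ is

1. bounded;
2. continuous in $z$ at $z_{n-1}^*$, uniformly in $x$;
3. centered, in the sense that $\eta_{n-1}(h_{n-1}(\cdot,z_{n-1}^*))=0$.

Condition 1 alone gives $\mathcal A2$, with $L=\sup|h_{n-1}|$.

### 2.4 Asymptotic variances

For $f\in\mathcal B_b(E_n)$, define
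$$w_n(f)=\sum_{p=0}^n\gamma_p(1)\,\gamma_p\big((Q_{p,n}f)^2\big),$$
$$\sigma_{\gamma_n}^2(f)=w_n(f)-(n+1)\gamma_n(f)^2,\qquad \sigma_{\eta_n}^2(f)=\frac{\sigma_{\gamma_n}^2(f)}{\gamma_n(1)^2}.$$
Separating the term $p=n$ gives
$$w_0(f)=\eta_0(f^2),\qquad w_n(f)=\gamma_n(1)\gamma_n(f^2)+w_{n-1}(Q_nf).\tag{1}$$

When conditions 1–3 hold, $\sqrt N(\gamma_n^N-\gamma_n)(f)$ and $\sqrt N(\eta_n^N-\eta_n)(f)$ are asymptotically centered Gaussian, with variances $\sigma_{\gamma_n}^2(f)$ and $\sigma_{\eta_n}^2(f-\eta_n(f))$ [6, Theorem 2.1]. This explains why these quantities are the targets. We do not use it below.

## 3 Variance estimation

### 3.1 Squared family totals

For $k\in[N]$, the $k$-th *family* at level $n$ is the set $\{i:I_n^i=k\}$. Define
$$S_n^k(f)=\gamma_n^N(1)\sum_{i:\,I_n^i=k}f(X_n^i),\qquad W_n^N(f)=\frac1N\sum_{k=1}^NS_n^k(f)^2.$$
The average of the $S_n^k(f)$ over $k$ is $\gamma_n^N(f)$. Since $S_n^k$ is linear and $|S_n^k(f)|\le\|f\|S_n^k(1)$, factoring a difference of squares gives
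$$|W_n^N(f)-W_n^N(g)|\le\|f-g\|\,\|f+g\|\,W_n^N(1).\tag{2}$$
This holds for every realization, so $f$ and $g$ may depend on the particles.

**Theorem 3.1.** *Assume $\mathcal A1$–$\mathcal A2$. For every $n\ge0$ and $f\in\mathcal B_b(E_n)$,*
$$\gamma_n^N(f)\simeq\gamma_n(f)\qquad\text{and}\qquad W_n^N(f)\simeq w_n(f).$$

The proof is in Section 4.1.

### 3.2 The estimator of Lee and Whiteley

The estimator studied in [6, 9] is
$$V_n^N(f)=\eta_n^N(f)^2-\frac{N^{n-1}}{(N-1)^{n+1}}\sum_{i,j:\,I_n^i\ne I_n^j}f(X_n^i)f(X_n^j).$$
It is an explicit function of the quantities in Theorem 3.1.

**Proposition 3.1.** *With $c_N=(N/(N-1))^{n+1}$, for every realization and every $f$,*
$$N\gamma_n^N(1)^2\,V_n^N(f)=c_N\,W_n^N(f)-N(c_N-1)\,\gamma_n^N(f)^2.$$

Together, these two statements yield the theorem of Du and Guyader. The deduction is in Section 4.3.

**Theorem 3.2.** *Assume $\mathcal A1$–$\mathcal A2$. For every $n\ge0$ and $f\in\mathcal B_b(E_n)$,*
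$$N\gamma_n^N(1)^2\,V_n^N(f)-\sigma_{\gamma_n}^2(f)=O_{\mathbf p}\Big(\frac1{\sqrt N}\Big),$$
*and*
$$N\,V_n^N\big(f-\eta_n^N(f)\big)-\sigma_{\eta_n}^2\big(f-\eta_n(f)\big)=O_{\mathbf p}\Big(\frac1{\sqrt N}\Big).$$

Conditions 2 and 3 of Section 2.3 are therefore not needed for the convergence of the estimator. They serve to identify its limit with the variance of the adaptive algorithm, and Appendix A shows that this identification can fail without condition 3.

## 4 Proofs

Dividing each $G_{p,z}$ by a positive constant depending only on $p$ preserves the assumptions and leaves the particle system unchanged. It multiplies $\gamma_n^N$ and $\gamma_n$ by a common constant, and $W_n^N$ and $w_n$ by its square. In Sections 4.1 and 4.2 we may therefore assume $G_{p,z}\le1$, so that
$$\gamma_n^N(1)\le\gamma_{n-1}^N(1)\le1\qquad\text{and}\qquad\|Q_{n,z}f\|\le\|f\|.$$

### 4.1 Proof of Theorem 3.1

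We argue by induction on $n$. At level $0$, both $\gamma_0^N(f)=\eta_0^N(f)$ and $W_0^N(f)=\eta_0^N(f^2)$ are averages of bounded i.i.d. variables, and Chebyshev's inequality applies.

Let $n\geq 1$, and assume the theorem at level $n-1$. Lemma 4.2 below shows that, for every $f\in\mathcal B_b(E_n)$,
$$\gamma_n^N(f)\simeq\gamma_{n-1}^N(Q_{n,N}f),\tag{3}$$
$$W_n^N(f)\simeq\gamma_n^N(1)\,\gamma_{n-1}^N\big(Q_{n,N}(f^2)\big)+\frac{N-1}N\,W_{n-1}^N(Q_{n,N}f).\tag{4}$$

We first replace $Q_{n,N}$ by $Q_n$. The induction hypothesis gives $W_{n-1}^N(1)=O_{\mathbf p}(1)$ and, coordinate by coordinate,
$$Z_{n-1}^N=\frac{\gamma_{n-1}^N(\zeta_{n-1})}{\gamma_{n-1}^N(1)}\simeq z_{n-1}^*.$$
By $\mathcal A2$ and (2),
$$\big|\gamma_{n-1}^N(Q_{n,N}f)-\gamma_{n-1}^N(Q_nf)\big|\le L\,|Z_{n-1}^N-z_{n-1}^*|\simeq0,$$
$$\big|W_{n-1}^N(Q_{n,N}f)-W_{n-1}^N(Q_nf)\big|\le2\|f\|\,L\,|Z_{n-1}^N-z_{n-1}^*|\,W_{n-1}^N(1)\simeq0.$$
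Applying the induction hypothesis to the deterministic function $Q_nf$, we obtain, for every $f\in\mathcal B_b(E_n)$,
$$\gamma_{n-1}^N(Q_{n,N}f)\simeq\gamma_n(f),\qquad W_{n-1}^N(Q_{n,N}f)\simeq w_{n-1}(Q_nf).$$

Now (3) gives $\gamma_n^N(f)\simeq\gamma_n(f)$, and in particular $\gamma_n^N(1)\simeq\gamma_n(1)$. Then (4) and (1) give
$$W_n^N(f)\simeq\gamma_n(1)\gamma_n(f^2)+w_{n-1}(Q_nf)=w_n(f).\qquad\square$$

### 4.2 Technical results

This section uses only $\mathcal A1$. For $n\ge1$, let $\mathbf E'$, $\mathrm{Var}'$ and $\mathrm{Cov}'$ denote conditional moments given $\mathscr G_{n-1}$. Under this conditioning, $\gamma_n^N(1)$ is a constant and the pairs $(I_n^i,X_n^i)$, $i\in[N]$, are i.i.d. Summing over the possible parents gives
$$\gamma_n^N(1)\,\mathbf E'\big[\mathbf 1_{\{I_n^i=k\}}f(X_n^i)\big]=\gamma_n^N(1)\sum_{j:\,I_{n-1}^j=k}\frac{Q_{n,N}f(X_{n-1}^j)}{N\eta_{n-1}^N(G_{n-1,N})}=\frac1NS_{n-1}^k(Q_{n,N}f).\tag{5}$$

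**Lemma 4.1.** *The variable $T_n=\frac1N\sum_kS_n^k(1)^3$ satisfies $\mathbf E[T_n]\le5^n$.*

*Proof.* We have $T_0=1$. Fix $n\geq1$ and $k$, and put $a=\gamma_n^N(1)$ and $s=S_{n-1}^k(1)$. The size $B$ of the $k$-th family at level $n$ is conditionally binomial. By (5), its conditional mean $m$ satisfies $am=S_{n-1}^k(G_{n-1,N})\le s$. A binomial variable of mean $m$ has third moment at most $m+3m^2+m^3$, so
$$\mathbf E'\big[S_n^k(1)^3\big]=a^3\,\mathbf E'[B^3]\le a^2s+3as^2+s^3\le5s^3.$$
The last inequality holds because either $s=0$, or the family is nonempty at level $n-1$ and $s\ge\gamma_{n-1}^N(1)\ge a$. Averaging over $k$ gives $\mathbf E'[T_n]\le5T_{n-1}$. $\square$

**Lemma 4.2.** *Let $n\ge1$ and $\|f\|\le1$. The two sides of (3) differ by at most $1/N$ in mean square, and those of (4) by at most $4\cdot5^n/N$. By homogeneity, (3) and (4) hold for every bounded $f$.*

*Proof.* We show that each right-hand side is the conditional mean of the left-hand side, and we bound the conditional variances.

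Summing (5) over $k$ gives
$$\gamma_n^N(1)\,\mathbf E'[f(X_n^i)]=\gamma_{n-1}^N(Q_{n,N}f).\tag{6}$$
Thus $\gamma_n^N(f)$ is an average of $N$ conditionally i.i.d. variables bounded by $1$, whose conditional mean is the right-hand side of (3). This proves the first claim.

For the second, write
$$W_n^N(f)=\frac1N\sum_{i,j}H_{ij},\qquad H_{ij}=\gamma_n^N(1)^2\,\mathbf 1_{\{I_n^i=I_n^j\}}f(X_n^i)f(X_n^j).$$
By (6) applied to $f^2$,
$$\mathbf E'[H_{ii}]=\gamma_n^N(1)\,\gamma_{n-1}^N\big(Q_{n,N}(f^2)\big).$$
For $i\ne j$, conditional independence and (5) give
$$\mathbf E'[H_{ij}]=\sum_{k}\Big(\frac1NS_{n-1}^k(Q_{n,N}f)\Big)^2=\frac1NW_{n-1}^N(Q_{n,N}f).$$
Hence $\mathbf E'[W_n^N(f)]$ is the right-hand side of (4).

The covariance $\mathrm{Cov}'(H_{ij},H_{i'j'})$ vanishes unless $i=i'$, $i=j'$, $j=i'$ or $j=j'$. It is always at most $\mathbf E'|H_{ij}H_{i'j'}|$, because the conditional means just computed are nonnegative. Since $H$ is symmetric, the four cases give the same bound, and
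$$\mathrm{Var}'\big(W_n^N(f)\big)\le\frac4{N^2}\,\mathbf E'\sum_{i,j,j'}|H_{ij}H_{ij'}|\le\frac4{N^2}\,\mathbf E'\Big[\gamma_n^N(1)^4\sum_{i,j,j'}\mathbf 1_{\{I_n^i=I_n^j=I_n^{j'}\}}\Big].$$
The last sum is the sum of the cubes of the family sizes, so the bracket equals $\gamma_n^N(1)\,NT_n\le NT_n$. Take expectations and apply Lemma 4.1. $\square$

### 4.3 From family totals to $V_n^N$

*Proof of Proposition 3.1.* Subtracting the pairs within a family from all pairs gives
$$\gamma_n^N(1)^2\sum_{i,j:\,I_n^i\ne I_n^j}f(X_n^i)f(X_n^j)=N^2\gamma_n^N(f)^2-NW_n^N(f).$$
Insert this in the definition of $V_n^N(f)$, where the coefficient of the sum is $c_N/N^2$. $\square$

*Proof of Theorem 3.2.* We have $c_N=1+(n+1)/N+O(N^{-2})$. Proposition 3.1 and Theorem 3.1 therefore give
$$N\gamma_n^N(1)^2\,V_n^N(f)\simeq w_n(f)-(n+1)\gamma_n(f)^2=\sigma_{\gamma_n}^2(f).$$

For the second statement, let $\bar f=f-\eta_n(f)$ and $\bar f_N=f-\eta_n^N(f)$. Theorem 3.1 gives $\eta_n^N(f)=\gamma_n^N(f)/\gamma_n^N(1)\simeq\eta_n(f)$ and $W_n^N(1)=O_{\mathbf p}(1)$. Hence, by (2),
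$$\big|W_n^N(\bar f_N)-W_n^N(\bar f)\big|\le4\|f\|\,|\eta_n^N(f)-\eta_n(f)|\,W_n^N(1)\simeq0.$$
Since $\gamma_n^N(\bar f_N)=0$ and $\gamma_n(\bar f)=0$, Proposition 3.1 and Theorem 3.1 yield
$$N\,V_n^N(\bar f_N)=\frac{c_N\,W_n^N(\bar f_N)}{\gamma_n^N(1)^2}\simeq\frac{w_n(\bar f)}{\gamma_n(1)^2}=\sigma_{\eta_n}^2(\bar f).\qquad\square$$

## Appendix A. The role of the centering condition

This example is not part of the proof. It shows that under $\mathcal A1$–$\mathcal A2$ alone, the estimator can miss the variance caused by adaptation.

Take $E_0=E_1=\{-1,1\}$, $\eta_0$ uniform, $G_{0,z}\equiv1$ and $\zeta_0(x)=x$, so that $z_0^*=0$. Let $M_{1,z}(x,\cdot)$ be the law on $\{-1,1\}$ with mean $\max(-1,\min(z,1))$, and let $f(x)=x$. Both assumptions hold. Condition 3 fails, since $Q_{1,z}f=z$ near $0$.

Here $Q_1f=0$, $\eta_1(f)=0$ and $\sigma_{\eta_1}^2(f)=1$. By Theorem 3.2, $NV_1^N(f-\eta_1^N(f))\to1$ in probability. However, $Z_0^N$ has mean $0$ and variance $1/N$, and conditioning on it gives
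$$N\,\mathrm{Var}\big(\eta_1^N(f)\big)=\mathbf E\big[1-(Z_0^N)^2\big]+N\,\mathrm{Var}(Z_0^N)=2-\frac1N.$$
Confidence intervals based on Theorem 3.2 thus still require a stability condition such as that of [1, 6].

## References

Statement numbers for [6] and [9] refer to the arXiv versions.

[1] A. Beskos, A. Jasra, N. Kantas and A. Thiery. On the convergence of adaptive sequential Monte Carlo methods. *Ann. Appl. Probab.* 26(2):1111–1146, 2016.

[2] F. Cérou, P. Del Moral and A. Guyader. A nonasymptotic theorem for unnormalized Feynman–Kac particle models. *Ann. Inst. Henri Poincaré Probab. Stat.* 47(3):629–649, 2011.

[3] F. Cérou, P. Héas and M. Rousset. Extended variance estimation in Sequential Monte Carlo. arXiv:2612.13796, 2026.

[4] H. P. Chan and T. L. Lai. A general theory of particle filters in hidden Markov models and some applications. *Ann. Statist.* 41(6):2877–2904, 2013.

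[5] P. Del Moral. *Feynman–Kac Formulae: Genealogical and Interacting Particle Systems with Applications*. Springer, 2004.

[6] Q. Du and A. Guyader. Variance estimation in adaptive sequential Monte Carlo. *Ann. Appl. Probab.* 31(3), 2021. arXiv:1909.13602.

[7] W. Hoeffding. A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19(3):293–325, 1948.

[8] Y. Janati El Idrissi, S. Le Corff and Y. Petetin. Variance estimation for Sequential Monte Carlo algorithms: a backward sampling approach. arXiv:2204.01401, 2022.

[9] A. Lee and N. Whiteley. Variance estimation in the particle filter. *Biometrika* 105(3):609–625, 2018. arXiv:1509.00394.

[10] J. Olsson and R. Douc. Numerically stable online estimation of variance in particle filters. *Bernoulli* 25(2):1504–1535, 2019.
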